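# An optimal prophet inequality for k-fold matroid unions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a $1-O(1/\sqrt k)$ prophet inequality for the $k$-fold union of any matroid. This answers a question of Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg and Zhang (ITCS 2025), who obtained $1-O(\sqrt{\log k/k})$. The guarantee holds even if the arrival order is chosen after all values and random choices are known. No online contention resolution scheme attains this rate against such an adversary. More generally, if each element takes part in at most $q\le 2^k$ constraints of this kind, we show that the optimal ratio is $1-\Theta(\sqrt{(1+\ln q)/k})$.

## 1. Introduction

Each element $i$ of a finite set $E$ has an independent value $v_i\ge0$, drawn from a known distribution with finite mean. The elements arrive one at a time. An algorithm must accept or reject each on arrival, and must keep the accepted set feasible. Its *ratio* is its expected value divided by $\mathbb E[\mathrm{OPT}]$, the expected value of the best feasible set in hindsight. An *almighty adversary* chooses the arrival order knowing all values and all of the algorithm's coins.

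The *$k$-fold union* $M^k$ of a matroid $M$ consists of the sets that can be partitioned into $k$ independent sets of $M$. Examples are the sets of size at most $k$ (the $k$-uniform matroid) and the unions of $k$ forests in a graph.

### Previous results

For general matroids the optimal ratio is $1/2$, by Kleinberg and Weinberg [13].

For the $k$-uniform matroid it is $1-\Theta(1/\sqrt k)$. The impossibility result is due to Hajiaghayi, Kleinberg and Sandholm [10], and the algorithm to Alaei [2]. Azar, Kleinberg and Weinberg [4] achieved the same rate against an almighty adversary.

For general $k$-fold unions, the best result I know of is the ratio
$$1-O\big(\sqrt{\log k/k}\big)$$
of Alon et al. [3], which holds against an almighty adversary. They write: "It remains an open question whether the prophet inequality for $k$-fold matroid unions can be improved to $1-O(\frac1{\sqrt k})$."

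Their proof constructs an online contention resolution scheme (OCRS). Against an almighty adversary this method cannot remove the logarithm. Dinev and Weinberg [6] showed that every OCRS then loses $\Omega(\sqrt{\log k/k})$, even on uniform matroids.

### New results

A *$(k,q)$-system* consists of matroids $M_j$ on ground sets $E_j\subseteq E$ and integers $k_j\ge k$, where each element lies in at most $q$ of the sets $E_j$. A set $S$ is feasible if $S\cap E_j$ is independent in $M_j^{k_j}$ for every $j$. A single $k$-fold union is a $(k,1)$-system.

**Theorem 1.** For every $(k,q)$-system there is an online algorithm whose value $\mathrm{ALG}_\pi$ under arrival order $\pi$ satisfies
$$\mathbb E\Big[\min_\pi \mathrm{ALG}_\pi\Big]\ \ge\ \Big(1-138\sqrt{\tfrac{1+\ln q}{k}}\Big)\,\mathbb E[\mathrm{OPT}].$$
The same holds with $\mathbb E[\mathrm{OPT}]$ replaced by the ex-ante relaxation $\mathrm{LP}$ of Section 2. In particular, every $k$-fold matroid union admits ratio $1-138/\sqrt k$ against an almighty adversary.

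**Theorem 2.** For all $k\ge 1$ and $1\le q\le2^k$ there is an instance on a $(k,q)$-system, with a fixed and known arrival order, on which every online algorithm has ratio at most $1-\frac1{23}\sqrt{(1+\ln q)/k}$.

Together these determine the optimal loss, in both parameters, up to an absolute constant. I have not optimized the constants. Theorem 1 also gives a $(1-O(1/\sqrt k))$-selectable OCRS for $k$-fold unions when the order is known (Corollary 7).

### Approach

We borrow the language of ranked agents from Ezra, Feldman and Kupfer [7]. They view a $k$-choice problem as a hierarchy of ranked agents, and they give each agent a threshold whose guarantee holds *whatever the other agents do*. This works because an agent's rivals enter her analysis only through the capacity they can occupy.

We build a similar hierarchy inside a matroid. Thresholds split the values into $O(\log k)$ tiers, with one agent per tier. Each agent leaves room for the agents above her, as in the nested protection levels of airline revenue management [5]. The number of elements she rejects is then bounded by a quantity that depends only on the random set of elements in her own tier. It does not depend on the other tiers or on the arrival order.

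Two further ingredients are needed. Section 3 proves a deviation inequality, with no logarithmic loss, that is uniform over all flats of a matroid. Section 4 splits the matroid into minors, each with its own scale for the thresholds.

## 2. Preliminaries

Write $x(T)=\sum_{i\in T}x_i$, and write $\mathrm{cl}$ for matroid closure. We use two standard facts about a matroid $M$ with rank function $r$.

* **Edmonds' covering theorem.** A set $S$ is independent in $M^k$ if and only if $|S\cap T|\le k\,r(T)$ for all $T$.
* **Chains of minors.** If $\emptyset=C_0\subset\dots\subset C_m$ and $I_t$ is independent in $(M|C_t)/C_{t-1}$ for each $t$, then $\bigcup_t I_t$ is independent in $M$.

For a $(k,q)$-system with rank functions $r_j$, let
$$P=\{x\in[0,1]^E:\ x(T)\le k_j r_j(T)\text{ for all $j$ and all }T\subseteq E_j\}.$$
Let $g_i(p)=\mathbb E[v_i\,\mathbf 1\{v_i\text{ is in its top $p$-quantile}\}]$. Ties are broken by an independent coin, so the event has probability exactly $p$. The function $g_i$ is continuous and concave, and $g_i(0)=0$. Define
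$$\mathrm{LP}=\max_{x\in P}\sum_i g_i(x_i).$$
The probabilities $x_i=\Pr[i\text{ is in the optimal set}]$ form a point of $P$, and element $i$ contributes at most $g_i(x_i)$ to $\mathbb E[\mathrm{OPT}]$. Hence $\mathbb E[\mathrm{OPT}]\le\mathrm{LP}$.

## 3. A deviation inequality for flats

**Lemma 3.** Let $N$ be a loopless matroid on $B$ with rank function $\rho$. Let $R$ contain each $i\in B$ independently with probability $x_i$. Let $\lambda=2^{-h}$ for an integer $h\ge0$, and let $\alpha\ge0$. Then
$$\mathbb E\max_{F\text{ flat}}\Big[|R\cap F|-(1+\lambda)x(F)-\frac{4\alpha+20}{\lambda}\rho(F)\Big]\ \le\ 4\lambda e^{-\alpha}x(B).$$

The proof is a chaining argument that approximates a flat by the closures of its random subsamples. It combines counting in the style of sample compression [15] with the sampling lemma of Karger, Klein and Tarjan [12], which we reprove.

**Proof.** For $t=0,\dots,h$ put
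$$\theta_t=2^t\lambda,\qquad p_t=\theta_t^2,\qquad \alpha_t=\alpha+2+2t.$$
Let $\xi_i$ be independent uniform variables on $[0,1]$, independent of $R$. Set $X_t=\{i\in R:\xi_i\le p_t\}$, so that $X_0\subseteq\dots\subseteq X_h=R$.

*Step 1: one scale.* For $I\subseteq J\subseteq B$ let $A(I,J)=\mathrm{cl}(J)\setminus\mathrm{cl}(I)$. Define
$$Z_t=\sum_{I\subseteq J\subseteq X_t}\exp\Big(\theta_t|R\cap A(I,J)|-(e^{\theta_t}-1)\,x(A(I,J))-\alpha_t|J|\Big).$$
The term $I=J=\emptyset$ shows that $Z_t\ge1$.

Fix $I\subseteq J$ and write $A=A(I,J)$. The event $J\subseteq X_t$ has probability $\prod_{i\in J}p_tx_i$ and is independent of $R\setminus J$. Also
$$|R\cap A|\le|J|+|R\cap(A\setminus J)|,\qquad \mathbb E\,e^{\theta_t|R\cap(A\setminus J)|}\le \exp\big((e^{\theta_t}-1)x(A)\big).$$
Each $J$ has $2^{|J|}$ subsets $I$, and $\theta_t\le1$. Therefore
$$\mathbb EZ_t\le\sum_{J\subseteq B}\ \prod_{i\in J}\big(2e^{1-\alpha_t}p_tx_i\big)\le\exp\big(2e^{1-\alpha_t}p_t\,x(B)\big).$$
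Since $2e^{1-\alpha_t}p_t=(2/e)(4/e^2)^t\lambda^2e^{-\alpha}\le\lambda^2e^{-\alpha}$, Jensen's inequality gives
$$\mathbb E\ln Z_t\le\lambda^2e^{-\alpha}x(B).\tag{1}$$

Each summand of $Z_t$ is at most $Z_t$. Take logarithms, divide by $e^{\theta_t}-1\ge\theta_t$, and use $\theta/(e^\theta-1)\ge1-\theta/2$. For all $I\subseteq J\subseteq X_t$ this yields
$$\Big(1-\frac{\theta_t}2\Big)|R\cap A(I,J)|-x(A(I,J))\le\frac{\alpha_t|J|+\ln Z_t}{\theta_t}.\tag{2}$$

*Step 2: approximating the worst flat.* Let $F$ be a flat attaining the maximum in the lemma, chosen as a function of $R$ alone. Put $F_{-1}=\emptyset$ and $F_t=\mathrm{cl}(F\cap X_t)\subseteq F$. We claim that
$$\mathbb E\big[\,|(R\cap F)\setminus F_t|\ \big|\ R\,\big]\le\rho(F)/p_t.\tag{3}$$

Condition on $R$ and scan $R\cap F$ in a fixed order. Call an element *new* if it is not spanned by the previously scanned elements of $X_t$. Every element of $(R\cap F)\setminus F_t$ is new. Whether $i$ is new is independent of $\xi_i$, so the expected number of new elements in $X_t$ is $p_t$ times the expected number of new elements. The new elements in $X_t$ form an independent subset of $F$, so there are at most $\rho(F)$ of them. This proves (3).

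*Step 3: summing over scales.* Choose nested sets $\emptyset=I_{-1}\subseteq I_0\subseteq\dots\subseteq I_h$, where $I_t$ is a basis of $F\cap X_t$. The sets $A(I_{t-1},I_t)=F_t\setminus F_{t-1}$ are disjoint subsets of $F$, and they cover $R\cap F$. Summing (2) over them gives
$$\Big(1-\frac\lambda2\Big)|R\cap F|-x(F)\le\sum_{t=0}^h\frac{\alpha_t\rho(F)+\ln Z_t}{\theta_t}+\sum_{t=1}^h\frac{\theta_t}2\,|(R\cap F)\setminus F_{t-1}|.$$
We have
$$\sum_{t\ge0}\frac{\alpha_t}{\theta_t}\le\frac{2\alpha+8}\lambda,\qquad \sum_{t\ge0}\frac1{\theta_t}\le\frac2\lambda,\qquad \sum_{t\ge1}\frac{\theta_t}{2p_{t-1}}=\sum_{t\ge1}\frac1{\theta_{t-1}}\le\frac2\lambda.$$
Taking expectations and using (1) and (3),
$$\Big(1-\frac\lambda2\Big)\mathbb E|R\cap F|\le\mathbb E\,x(F)+\frac{2\alpha+10}\lambda\,\mathbb E\rho(F)+2\lambda e^{-\alpha}x(B).$$
The lemma follows because $(1-\lambda/2)^{-1}\le1+\lambda\le2$. ∎

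## 4. Two deterministic lemmas

### Choosing the value scales

Replacing a matroid by a chain of minors is a familiar device. See Feldman, Svensson and Zenklusen [8], Fujishige's density decomposition [9], and the extract-and-contract procedure of Kalantarzadeh and Pashkovich [11]. The version below finds room in each minor for extra capacity proportional to each element's expected value $u_i$.

**Lemma 4.** Let $M$ be a loopless matroid on $E$ with rank function $r$. Let $K>0$ and $0<\varepsilon<1$. Let $u\in\mathbb R_{>0}^E$ and $y\in\mathbb R_{\ge0}^E$, with $y(T)\le(1-\varepsilon)Kr(T)$ for all $T$.

Then there are a chain $\emptyset=C_0\subset\dots\subset C_m=E$ and numbers $c_1>\dots>c_m>0$ with the following properties. Here $B_t=C_t\setminus C_{t-1}$, and $\rho_t$ is the rank function of $N_t=(M|C_t)/C_{t-1}$.

**(a)** $y(T)+u(T)/c_t\le K\rho_t(T)$ for all $T\subseteq B_t$. In particular, $N_t$ is loopless.

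**(b)** $\varepsilon\sum_tc_t\,y(B_t)\le u(E)$.

**Proof.** Suppose $C_{t-1}\ne E$ has been constructed. Suppose also that
$$f_t(T)=K\big(r(T\cup C_{t-1})-r(C_{t-1})\big)-y(T)$$
is positive for every nonempty $T\subseteq E\setminus C_{t-1}$. This holds for $t=1$.

Let $c_t$ be the maximum of $u(T)/f_t(T)$ over these sets, and let $B_t$ be an inclusion-maximal maximizer. Then (a) holds, with equality at $T=B_t$. For nonempty $T\subseteq E\setminus C_t$, maximality gives
$$f_{t+1}(T)=f_t(B_t\cup T)-f_t(B_t)>\frac{u(B_t\cup T)-u(B_t)}{c_t}=\frac{u(T)}{c_t}.$$
So the construction continues, and $c_{t+1}<c_t$.

For (b), put $c_{m+1}=0$ and $\Gamma=\sum_tc_ty(B_t)$. Summation by parts and the equality case of (a) give
$$\begin{aligned}\Gamma&=\sum_t(c_t-c_{t+1})\,y(C_t)\le(1-\varepsilon)K\sum_t(c_t-c_{t+1})\,r(C_t)\\&=(1-\varepsilon)\sum_tc_tK\rho_t(B_t)=(1-\varepsilon)\big(\Gamma+u(E)\big).\end{aligned}$$
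Hence $\varepsilon\Gamma\le u(E)$. ∎

### One agent

Let $N$ be a loopless matroid on $B$ with rank function $\rho$. Let $\kappa>0$ and $z\in\mathbb R_{\ge0}^B$ satisfy $z(T)\le\kappa\rho(T)$ for all $T$.

An *agent with capacity $\kappa$ and reservation $z$* starts with $S=\emptyset$ and is offered distinct elements one at a time. She *approves* an offered element $i$, and adds it to $S$, if
$$|(S\cup\{i\})\cap T|+z(T)\le\kappa\rho(T)\quad\text{for all }T\subseteq B.$$
Otherwise she *rejects* it. This test is one submodular function minimization.

**Lemma 5.** After any sequence of offers, there is a flat $F$ that contains every rejected element and satisfies
$$|S\cap F|+z(F)\ge(\kappa-1)\rho(F).$$

**Proof.** For the final set $S$, define the slack $\sigma(T)=\kappa\rho(T)-z(T)-|S\cap T|$. It is nonnegative and submodular, so $\sigma(T\cup T')\le\sigma(T)+\sigma(T')$. Also $\sigma(\mathrm{cl}(T))\le\sigma(T)$.

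A rejected element $i$ lay in a set $T_i$ whose slack was less than $1$ at the time of rejection. Slacks only decrease, so $\sigma(T_i)<1$.

Start with $F=\emptyset$. While some rejected element $i$ lies outside $F$, replace $F$ by $\mathrm{cl}(F\cup T_i)$. Each step raises $\rho(F)$ by at least $1$ and raises $\sigma(F)$ by less than $1$. At the end $\sigma(F)\le\rho(F)$, as required. ∎

## 5. The hierarchy of agents

**Proposition 6.** Let $M$ be a matroid on $E$ with rank function $r$. Let $\varepsilon=2^{-L}$ for an integer $L\ge7$, and suppose $a:=\varepsilon^2k\ge1$. Let $Y_i\ge0$ be independent values with finite means $u_i$. Suppose that the probabilities $x_i=\Pr[Y_i>0]$ satisfy
$$x(T)\le(1-65\varepsilon)\,k\,r(T)\quad\text{for all }T\subseteq E.$$
Then there is a deterministic online rule whose accepted set is independent in $M^k$ and which satisfies
$$\mathbb E\Big[\max_\pi\sum_{i\text{ not accepted under }\pi}Y_i\Big]\le9\,\varepsilon e^{-a}\,u(E).$$

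**Proof.** Discard the elements with $x_i=0$. They include all loops, and their values are almost surely zero. Put
$$K=(1-63\varepsilon)k,\qquad y=(1+\varepsilon)x.$$
Since $(1+\varepsilon)(1-65\varepsilon)\le1-64\varepsilon\le(1-\varepsilon)(1-63\varepsilon)$, Lemma 4 applies.

We run a separate rule on each block $B_t$, accepting a set that is independent in $N_t^k$. By the fact about chains of minors, the union of these sets is independent in $M^k$. Fix a block, and drop the index $t$ from $B_t,N_t,\rho_t,c_t$.

**Tiers.** For $\ell=0,\dots,L$ let $\lambda_\ell=2^\ell\varepsilon$. Define thresholds
$$b_{-1}=0,\qquad b_\ell=2\lambda_\ell\quad(0\le\ell<L),\qquad b_L=ke^a/\varepsilon.$$
Tier $\ell$ and the set of *huge* elements are
$$R_\ell=\{i\in B:\ b_{\ell-1}c<Y_i\le b_\ell c\},\qquad H=\{i\in B:\ Y_i>b_Lc\}.$$
Let $x_i^\ell=\Pr[i\in R_\ell]$. For each fixed $\ell$, the events $i\in R_\ell$ are independent.

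If $\ell\ge1$ and $i\in R_\ell$, then $\lambda_\ell=b_{\ell-1}<Y_i/c$. Since $\lambda_0=\varepsilon$, it follows that
$$\sum_{\ell=0}^L\lambda_\ell x_i^\ell\le\varepsilon x_i+u_i/c.\tag{4}$$

**Reservations and capacities.** Put $z^\ell=(1+\lambda_\ell)x^\ell$ and $z^{>\ell}=\sum_{\ell'=\ell+1}^Lz^{\ell'}$. By (4) and Lemma 4(a), the total reservation satisfies
$$z^{>-1}(T)\le y(T)+u(T)/c\le K\rho(T)\quad\text{for all }T\subseteq B.\tag{5}$$
Define
$$\alpha_\ell=a+\ln\frac{b_\ell}\varepsilon,\qquad s_\ell=\frac{4\alpha_\ell+20}{\lambda_\ell},\qquad\kappa_{-1}=K,\qquad\kappa_\ell=\kappa_{\ell-1}+s_\ell+1.$$

**The rule.** For $\ell=0,\dots,L$, agent $\ell$ has capacity $\kappa_\ell$ and reservation $z^{>\ell}$. These are admissible by (5).

* An arriving element of tier $\ell$ is offered to agents $\ell,\ell+1,\dots,L$ in turn, until one rejects it. It is accepted if all of them approve it. An agent keeps an approved element in her set even if a later agent rejects it.
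* A huge element is accepted if, together with the huge elements accepted earlier, it forms an independent set of $N$.

Let $S_\ell$ be the final set of agent $\ell$, and let $S_{-1}=\emptyset$. Agent $\ell$ is offered exactly the disjoint union $S_{\ell-1}\cup R_\ell$. For $\ell=-1,\dots,L$ we have
$$|S_\ell\cap T|+z^{>\ell}(T)\le\kappa_\ell\,\rho(T)\quad\text{for all }T\subseteq B,\tag{6}$$
where the case $\ell=-1$ is (5).

**Feasibility.** The accepted set is the union of $S_L$ and an independent set of $N$. By (6) and Edmonds' theorem, it suffices to show $\kappa_L+1\le k$.

For $\ell<L$ we have $\alpha_\ell=a+(\ell+1)\ln2$. Using $\lambda_\ell\le1$ and $a\ge1$,
$$\sum_{\ell<L}(s_\ell+1)\le\sum_{\ell\ge0}\frac{4a+21+4(\ell+1)\ln2}{2^\ell\varepsilon}=\frac{8a+42+16\ln2}\varepsilon\le\frac{62a}\varepsilon.$$
Next, $\lambda_L=1$ and $\alpha_L=2a+\ln a+4L\ln2\le3a+3L$. Since $L\ge7$,
$$s_L+2\le12a+12L+22\le(34+12L)\,a\le2^La=\frac a\varepsilon.$$
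Hence $\kappa_L+1\le K+63a/\varepsilon=K+63\varepsilon k=k$.

**Value rejected by agent $\ell$.** Fix the values and any arrival order. Let $D_\ell$ be the number of elements that agent $\ell$ rejects. They all lie in the flat $F$ given by Lemma 5. By that lemma, and by (6) for $\ell-1$,
$$\begin{aligned}D_\ell&=|R_\ell\cap F|+|S_{\ell-1}\cap F|-|S_\ell\cap F|\\&\le|R_\ell\cap F|+\big[\kappa_{\ell-1}\rho(F)-z^{>\ell-1}(F)\big]-\big[(\kappa_\ell-1)\rho(F)-z^{>\ell}(F)\big]\\&=|R_\ell\cap F|-(1+\lambda_\ell)\,x^\ell(F)-s_\ell\,\rho(F).\end{aligned}$$
The maximum of the last expression over all flats depends only on $R_\ell$. Lemma 3 therefore gives
$$\mathbb E\Big[\max_\pi D_\ell\Big]\le4\lambda_\ell e^{-\alpha_\ell}x^\ell(B)=\frac{4\varepsilon e^{-a}}{b_\ell}\,\lambda_\ell\,x^\ell(B).$$
Every element offered to agent $\ell$ has value at most $b_\ell c$. By (4), the expected worst-order value rejected by all the agents together is at most
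$$4\varepsilon e^{-a}\,c\sum_\ell\lambda_\ell x^\ell(B)\le4\varepsilon e^{-a}\big(\varepsilon c\,x(B)+u(B)\big).\tag{7}$$

**Value of rejected huge elements.** In any order, a rejected huge element $i$ lies in $\mathrm{cl}(H\setminus\{i\})$. This event is independent of $Y_i$. So the expected worst-order value of rejected huge elements is at most
$$\sum_{i\in B}u_i\Pr\big[i\in\mathrm{cl}(H\setminus\{i\})\big]\le\mathbb E\,u(\mathrm{cl}(H))\le cK\,\mathbb E|H|\le\frac{K\,u(B)}{b_L}\le\varepsilon e^{-a}u(B).\tag{8}$$
The second inequality uses Lemma 4(a) and $\rho(\mathrm{cl}(H))\le|H|$. The third is Markov's inequality.

**Total.** Add (7) and (8) over all blocks. Since $x\le y$, Lemma 4(b) gives $\varepsilon\sum_tc_t\,x(B_t)\le u(E)$. The total is therefore at most $(4+4+1)\,\varepsilon e^{-a}u(E)$. ∎

## 6. Proof of Theorem 1

Let $\varepsilon_0=\sqrt{(1+\ln q)/k}$. We may assume $\varepsilon_0<1/138$, since otherwise the claim is trivial. Let $\varepsilon$ be the power of two in $[\varepsilon_0,2\varepsilon_0)$. Then $\varepsilon<1/69$, so $\varepsilon\le2^{-7}$. Also $\varepsilon^2k_j\ge1+\ln q$ for every $j$.

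Let $x^*$ attain $\mathrm{LP}$. Set $Y_i=v_i$ if $v_i$ is in its top $(1-65\varepsilon)x_i^*$-quantile, and $Y_i=0$ otherwise. Write $u_i=\mathbb EY_i$. Concavity of the $g_i$ gives
$$u(E)\ge(1-65\varepsilon)\,\mathrm{LP}.$$

For each $j$, the hypotheses of Proposition 6 hold for $M_j$, $k_j$ and $(Y_i)_{i\in E_j}$. Run the resulting rules side by side, each with its own state and each ignoring the others. Accept $i$ if $Y_i>0$ and every rule $j$ with $i\in E_j$ accepts it. The accepted set is feasible, because independence is preserved under taking subsets.

An element with $Y_i>0$ is lost only if some rule fails to accept it. The expected worst-order loss is therefore at most
$$\sum_j9\varepsilon e^{-\varepsilon^2k_j}u(E_j)\le\frac{9\varepsilon}{eq}\sum_ju(E_j)\le4\varepsilon\,u(E).$$
Consequently
$$\mathbb E\Big[\min_\pi\mathrm{ALG}_\pi\Big]\ge(1-4\varepsilon)(1-65\varepsilon)\,\mathrm{LP}\ge(1-69\varepsilon)\,\mathrm{LP}\ge(1-138\varepsilon_0)\,\mathrm{LP}.$$
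Since $\mathrm{LP}\ge\mathbb E[\mathrm{OPT}]$, the theorem follows. ∎

The duality argument of Lee and Singla [14] now gives contention resolution for a known order.

**Corollary 7.** Fix a $(k,q)$-system, a point $x\in P$ and a known arrival order. Let each element $i$ be active independently with probability $x_i$. There is an online rule that selects a feasible set of active elements, and selects each $i$ with probability at least $\gamma x_i$, where $\gamma=1-138\sqrt{(1+\ln q)/k}$.

**Proof.** Assume $\gamma>0$. For weights $w\ge0$, apply Theorem 1 to $v_i=w_i\mathbf 1\{i\text{ is active}\}$. Here $\mathrm{LP}\ge\sum_iw_ix_i$. So some rule that selects only active elements satisfies
$$\sum_iw_i\big(\Pr[i\text{ is selected}]-\gamma x_i\big)\ge0.$$
There are finitely many deterministic rules. By the minimax theorem, one mixture of them satisfies this inequality for all $w\ge0$ at once. Take $w$ to be each unit vector in turn. ∎

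## 7. Proof of Theorem 2

If $D\sim\mathrm{Bin}(n,1/2)$, then for every real $b$,
$$\mathbb E|D-b|\ge\mathbb E|D-n/2|\ge\sqrt{n/8}.\tag{9}$$
The first inequality holds because $n/2$ is a median. The second is Khintchine's inequality with the sharp constant [16]: a sum of $n$ independent uniform signs has expected absolute value at least $\sqrt{n/2}$.

**Case $q<2^{16}$.** We use a standard example on the $k$-uniform matroid. First come $k$ elements of value $1$. Then come $k$ elements, each of value $2$ or $0$ with equal probability. Let $D$ be the number of $2$'s.

The optimum is $k+D$, with mean $3k/2$. An algorithm that leaves $b$ slots for the second phase earns at most
$$k-b+2\min(b,D)=k+D-|D-b|,$$
and $b$ is independent of $D$. By (9), its ratio is at most $1-1/\sqrt{18k}$. This suffices, because $1+\ln q<13$ and $13/23^2<1/18$.

**Case $q\ge2^{16}$.** We adapt the complementary-pairs construction that Agrawal, Wang and Ye [1] used for online linear programs. Let $d=\lfloor\log_2q\rfloor$, so $16\le d\le k$. Choose integers $m_1,\dots,m_d\ge k/(2d)$ with sum $k$. For each $t\le d$ create two groups:

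* $U_t$ has $k$ elements of value $1$;
* $V_t$ has $2m_t$ elements, each of value $1$ or $0$ with equal probability.

All the groups $U_t$ arrive before all the groups $V_t$. For each of the $2^d\le q$ ways to choose one group from every pair $\{U_t,V_t\}$, allow at most $k$ elements from the union of the chosen groups. This is a $(k,q)$-system. A set with $a_t$ elements of $U_t$ and $b_t$ elements of $V_t$ is feasible exactly when
$$\sum_t\max(a_t,b_t)\le k.$$

Let $D_t$ count the $1$'s in $V_t$, and let $D=\sum_tD_t\sim\mathrm{Bin}(2k,1/2)$. In hindsight one can choose $b_t\le D_t$ with sum $\min(D,k)$, and then $a_t\ge b_t$ with sum $k$. Since $\mathbb E(k-D)^+=\frac12\mathbb E|D-k|\le\frac12\sqrt{k/2}$,
$$2k-\sqrt{k/8}\ \le\ \mathbb E[\mathrm{OPT}]\ \le\ 2k.$$

An online algorithm fixes the numbers $a_t$ independently of the $D_t$, with $\sum_ta_t\le k$. We may assume that it accepts no zeros. Its value is
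$$\sum_t\big[\max(a_t,b_t)+\min(a_t,b_t)\big]\le k+\sum_t\min(a_t,D_t)=k+\sum_t\frac{a_t+D_t-|a_t-D_t|}2.$$
By (9), its expected value is at most
$$2k-\tfrac14\sum_t\sqrt{m_t}\le2k-\sqrt{dk/32}.$$
The gap to $\mathbb E[\mathrm{OPT}]$ is at least $(\sqrt d-2)\sqrt{k/32}\ge\sqrt{dk/128}$, since $d\ge16$. The ratio is therefore at most $1-\sqrt{d/(512k)}$. Finally, $1+\ln q\le1+(d+1)\ln2\le d$ and $\sqrt{512}<23$. ∎
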